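# The sparsest maximal k-planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barát and Tóth asked for a proof that, for every $c>0$ and all large $k$, there are maximal $k$-planar graphs with $n$ vertices and at most $c\sqrt k\,n$ edges. We show that the minimum number of edges is $(1+o(1))n$ for every $k\ge4$. This fails for $k=3$, where the minimum lies between $4n/3$ and $3n/2+o(n)$. We also determine the minimum exactly for $k=1$ and all $n\ge26$, closing a gap that has been open since 2012.

## 1. Introduction

Graphs are finite and simple unless called multigraphs. Drawings are on the sphere. Edges are simple arcs with no vertex in their interior. Edge interiors meet in finitely many points, each a proper crossing of exactly two edges. The *cells* of a drawing are the components of its complement.

A drawing is *$k$-plane* if every edge has at most $k$ crossings, and a graph with such a drawing is *$k$-planar*. A drawing is *$\ell$-simple* if any two edges have at most $\ell$ common points, endpoints included. We allow $\ell=\infty$.

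Following Barát and Tóth [3], let $t_k^\ell(n)$ be the minimum number of edges of an $n$-vertex graph that has an $\ell$-simple $k$-plane drawing, but has none after any edge is added. We call such graphs *maximal*. Maximality is a condition on all drawings of the graph, so sparse saturated drawings, such as those in [7], give no upper bound on $t_k^\ell(n)$. For $k\le3$ the value does not depend on $\ell$ (see (P1) below), and we write $t_k(n)$.

### Previous results

**The case $k=1$.** Brandenburg, Eppstein, Gleißner, Goodrich, Hanauer and Reislhuber [6] constructed arbitrarily large maximal 1-planar graphs with $(45n-84)/17\approx2.647n$ edges. They proved the lower bound $28n/13-O(1)$. This was improved to $20n/9-O(1)$ by Barát and Tóth [2], and to $\lceil 7n/3\rceil-3$ by Huang, Ouyang, Zhang and Dong [11]. The last bound is optimal for saturated drawings.

**The case $k=2$.** Hoffmann and Reddy [10] proved that $t_2(n)=2n+O(1)$.

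**Larger $k$.** Maximal graphs are connected, so they have at least $n-1$ edges. Barát and Tóth [3] observed that the only known upper bound was $O(\sqrt k\,n)$, which holds for all $k$-planar graphs [13]. They posed the following.

> **Problem** [3, Problem 1]. Prove that for every $c>0$, $t_k^\ell(n)\le c\sqrt k\,n$ if $k,\ell,n$ are large enough.

I know of no later progress on this problem. Reddy's thesis [14] also treats maximal beyond-planar graphs, but I have not had access to its full text.

### New results

The first theorem solves the problem with the best possible leading term.

**Theorem 1.** For every $k\ge4$ there are $c_k,C_k>0$ such that, for all $\ell\in\{1,2,\dots,\infty\}$ and all large $n$,
$$n+c_k\log n\ \le\ t_k^\ell(n)\ \le\ n+C_k\sqrt n .$$

**Theorem 2.** Every maximal 1-planar graph on $n\ge3$ vertices has at least $(45n-84)/17$ edges. For all $n\ge26$,
$$t_1(n)=\left\lceil\frac{45n-84}{17}\right\rceil+\begin{cases}1&\text{if } n\equiv6\pmod{17},\\0&\text{otherwise.}\end{cases}$$

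**Theorem 3.** For $n\ge4$ we have $\frac43n\le t_3(n)\le\frac32n+O(\sqrt n)$.

Together with [10], these results determine $\lim_{n\to\infty} t_k^\ell(n)/n$ for every $k\ne3$. Theorem 3 shows that the condition $k\ge 4$ in Theorem 1 is necessary. It does not determine the constant for $k=3$.

### Method

The construction builds on an idea of Hoffmann and Reddy [10]. Uncrossable gadgets hold a sparse graph in an essentially unique drawing, in which edges that can take no further crossing separate the vertices. They verify uniqueness by computer for $k=2$. We use long paths whose topologically forced crossings exhaust their capacity, which gives a direct proof for every $k$.

The lower bounds for $k=1$ and $k=3$ also use tools from [10]: crossing-minimal drawings, cutting out and reflecting a piece attached along an edge, and discharging. Other borrowed ideas are credited where they occur.

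## 2. Preliminaries

A $k$-plane drawing is *crossing-minimal* if no $k$-plane drawing of the same graph has fewer crossings. We use two published results.

**(P1)** [12, Lemma 1.1]. For $k\le3$, every crossing-minimal $k$-plane drawing is 1-simple.

**(P2)** [5]. A 1-planar graph on $s\ge3$ vertices has at most $4s-8$ edges. Graphs attaining this bound, called *optimal*, exist if and only if $s=8$ or $s\ge10$.

Maximal graphs are connected, since two components can be drawn side by side and joined. We also need the following observation from [10].

**Lemma 4.** Let $k\le3$. In a crossing-minimal drawing of a maximal $k$-planar graph, any two vertices on a common cell are joined by an uncrossed edge.

*Proof.* The edge can be drawn inside the cell. It is present by maximality, and uncrossed by minimality. ∎

## 3. Rigid grids: the upper bounds in Theorems 1 and 3

Fix $k\ge3$.

### Walls

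Take $K_5$ on vertices $a,b,c,d,z$. Replace each of $ac$ and $bd$ by a bundle of $2k$ internally disjoint paths of length two, and call these paths *special*. Replace each of the other eight edges by a bundle of $18k+1$ paths of length two. The result is a *wall with ends $a,b$*. Such bundles are a standard device in hardness proofs; see, for example, [15].

**Lemma 5.**

1. A wall has a 1-simple $k$-plane drawing with $a$ and $b$ on a common cell.
2. In every $k$-plane drawing of a graph containing a wall, its special paths are crossed only by one another, and their union contains an arc from $a$ to $b$.

*Proof.* (1) Draw the wheel with rim $abcd$ and hub $z$, and add both diagonals in the face $abcd$. Replace each edge by a narrow bundle. Put the middle vertex of each special path after its $k$th crossing.

(2) Fix a special $ac$-path $P$ and a special $bd$-path $Q$. Choose one path from each of the other eight bundles in turn, so that it crosses none of the earlier paths, including $P$ and $Q$. This is possible because the at most nine earlier paths carry at most $18k$ crossings. If $P$ and $Q$ did not cross, the ten paths would contain a plane drawing of $K_5$.

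So every special path crosses all $2k$ paths of the other special bundle. It has only two edges, so it has no other crossings. Finally, $P\cup Q$ contains an arc from $a$ to $b$. ∎

### The graph $H_r$

Let $r\ge k+1$. We define $H_r$ together with a *model drawing*.

In the square $[0,r+1]^2$ draw the segments $x=i$ and $y=j$ for $1\le i,j\le r$. Their $4r$ ends are vertices, called *terminals*. Put further vertices, called *marks*, at those of the following points that lie in $[1,r]^2$, where $i,j$ are integers:
$$(i+\tfrac12,\ j)\ \text{ with } i-j\equiv0\pmod k,\qquad (i,\ j+\tfrac12)\ \text{ with } i-j\equiv3\pmod k .$$
The segments become $2r$ vertex-disjoint *grid paths*. An edge between two marks has exactly $k$ crossings.

The edge at a terminal has $k-h$ crossings for some $0\le h<k$. Around that terminal add $h$ small nested edges, called *caps*. Each cap joins two new vertices on the boundary of the square, one on either side of the terminal, and crosses only the terminal's edge. Now every edge of every grid path has exactly $k$ crossings.

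Join the terminals and cap ends into a cycle, in their order along the boundary. Join them all to a hub outside the square, obtaining a wheel $W$. Finally, replace each edge of $W$ by its own wall. This is $H_r$.

By Lemma 5(1), each wall can be drawn in a thin lens around the edge it replaces. Hence $H_r$ has a 1-simple $k$-plane drawing. If $M$ is the set of marks, then
$$|M|=2r^2/k+O(r),\qquad |V(H_r)\setminus M|=O_k(r).\tag{1}$$

By a *unit square* we mean $[i,i+1]\times[j,j+1]$ with $i,j$ integers. It can have a mark on its bottom, top, right or left side only if $i-j\equiv0,1,2$ or $3\pmod k$, respectively. The two unit squares containing a mark have consecutive values of $i-j$. This gives:

**(∗)** For $k\ge4$, no two marks share a unit square. For $k=3$, the pairs of marks that share a unit square form a matching.

**Lemma 6.** Every $k$-plane drawing of a graph $G\supseteq H_r$ contains a closed disc $\Delta$ with the following properties.

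1. The marks are interior to $\Delta$, and all edges of $G$ at marks lie in $\Delta$.
2. Each grid path is a simple arc across $\Delta$, crossed only by grid paths and caps.
3. A grid path separates two marks in $\Delta$ if and only if it does so in the square of the model.

*Proof.* The arcs given by Lemma 5(2) form a plane drawing of $W$, and no edge outside the walls crosses it. Since $W$ is 3-connected, its faces are the triangles at the hub and a disc $\Delta$ bounded by the rim.

Call the grid paths and caps *chords*. A chord meets the plane wheel only at its ends, which are non-consecutive rim vertices. It therefore lies in $\Delta$, and (1) follows.

In the model, a grid path $L$ with $q$ edges crosses $kq$ distinct chords. The ends of each of these alternate with the ends of $L$ on the rim. So $L$ crosses all of them in the given drawing too. Thus $L$ crosses each of them exactly once, has no other crossings, and has exactly $k$ crossings on each edge. This proves (2).

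For (3), let $V_1,\dots,V_r$ be the vertical grid paths, and fix $i$. The side of $V_i$ containing another vertical path is determined by that path's ends. So marks on vertical paths are on the correct side.

Now let $L$ be horizontal. Apart from $V_i$ itself, the chords crossing $L$ are disjoint from $V_i$. The caps at the left end of $L$ and the paths $V_1,\dots,V_{i-1}$ lie on the left of $V_i$, and the others lie on its right. Hence the crossing with $V_i$ has the same rank among the crossings along $L$ as in the model. In both drawings, the marks of $L$ occur after every $k$th crossing. They are therefore on the correct sides of $V_i$.

The argument for separation by a horizontal path is symmetric. ∎

### Counting edges

Given a large $n$, choose the largest $r$ with $|V(H_r)|\le n$. Add isolated vertices to reach $n$ vertices. Then add edges for as long as the graph has an $\ell$-simple $k$-plane drawing. The resulting graph $G$ is maximal. Put $F=V(G)\setminus M$. By (1), $r$ and $|F|$ are both $O_k(\sqrt n)$.

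Fix a $k$-plane drawing of $G$ and apply Lemma 6. The grid paths have $|M|+2r$ edges. Every other edge at a mark lies in $\Delta$ and crosses no grid path. The edges outside the grid paths are of three kinds.

* **Edges inside $M$.** No integer lies strictly between the model $x$-coordinates of the two ends, and the same holds for the $y$-coordinates. So the ends share a unit square. By (∗), there are no such edges if $k\ge4$, and at most $|M|/2$ if $k=3$.
* **Edges between $F$ and $M$.** A vertex $w\in F$ lies on at most one grid path. No other grid path separates two marks joined to $w$. These marks therefore lie in a $2\times2$ block of unit squares, so there are at most 12 of them.
* **Edges inside $F$.** Colour these edges greedily with $k+1$ colours so that crossing edges get different colours. Each colour class is planar, so there are at most $3(k+1)|F|$ such edges.

In total, $G$ has at most $n+O_k(\sqrt n)$ edges if $k\ge4$, and at most $\frac32n+O(\sqrt n)$ edges if $k=3$. ∎

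## 4. The lower bound in Theorem 1

We adapt the redrawing of long paths used in kernelization algorithms for $k$-planarity [1, 8, 9].

Let $G$ be maximal, with $n\ge4$ vertices and $n+g$ edges. Then $g\ge1$, since a connected graph with at most $n$ edges is planar and is not a triangulation.

Repeatedly delete vertices of degree one to obtain the *core* $G_0$. The graph $G$ consists of $G_0$ with a rooted tree at each vertex. Each tree can be drawn without crossings near its root, even after an edge is added to it. By maximality, each tree has at most two vertices, counting the root. So $|V(G_0)|\ge n/2$.

The core is a subdivision of a multigraph, possibly with loops, of minimum degree at least three. This multigraph has $g$ more edges than vertices, so it has $q\le3g$ edges. Call its subdivided edges *threads*. Let their lengths be $L_1\le\dots\le L_q$, and put $S_i=L_1+\dots+L_i$ and $S_0=0$.

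**Claim.** $L_{i+1}\le kS_i+q+2$ for $0\le i<q$.

Suppose not. In an $\ell$-simple $k$-plane drawing of $G_0$, regard threads $i+1,\dots,q$ as *long curves*, forgetting their inner vertices. If a long curve crosses itself, delete the resulting loop. If two long curves cross twice, exchange their pieces between two crossings and pull them apart at those two points. Each step reduces the number of crossings among long curves and adds no crossing to any other edge. When the process ends, each long curve has at most $kS_i+q-1$ crossings.

Each long thread has at least $kS_i+q+3$ edges. So we can put back its vertices in such a way that every edge has at most one crossing, and the first three edges and the last edge have none. A crossed edge of a long thread then has no common end with the edge it crosses. The new drawing is therefore $\ell$-simple and $k$-plane.

Now join the first and third inner vertices of a long thread without crossings, and reinsert the trees. This contradicts maximality and proves the claim.

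The claim gives $S_{i+1}\le(k+1)S_i+q+2$. Hence
$$n/2\le S_q\le(q+2)(k+1)^q\le(3g+2)(k+1)^{3g},$$
so $g\ge c_k\log n$. This completes the proof of Theorem 1. ∎

## 5. Maximal 1-planar graphs: proof of Theorem 2

Let $G$ be maximal 1-planar, with $n\ge3$ vertices and $m$ edges. Fix a crossing-minimal drawing, and let $c$ be its number of crossings.

### A normal form

We triangulate the drawing with uncrossed parallel edges, as Biedl and Wittnebel do in [4]. We include the argument for completeness.

By (P1) and Lemma 4, the four ends of two crossing edges are distinct and lie on a 4-cycle of uncrossed edges.

The graph $G$ has no cut vertex $v$. Otherwise, take consecutive edges $vx,vy$ around $v$ that lead to different components of $G-v$. The cell between them contains $x$ or an end of the edge crossing $vx$. In either case it contains a vertex of the component of $x$. It likewise contains a vertex of the component of $y$, contradicting Lemma 4.

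It follows that the plane graph obtained by turning crossings into vertices is 2-connected. So each cell is bounded by a cycle, on which no two crossings are consecutive. If this cycle has length at least four, it contains two non-consecutive vertices of $G$. Join them inside the cell, and repeat until all cells are triangles. By Lemma 4, each added edge is a parallel copy of an *uncrossed* edge of $G$. Let $p$ be the number of added copies.

Now delete all crossed edges. We obtain a plane multigraph $P$ whose faces are triangles and $c$ quadrilaterals. Call the quadrilaterals *kites*. Their diagonals are exactly the crossed edges of $G$. By Euler's formula $P$ has $3n-6-c$ edges, so
$$m=3n-6+c-p.\tag{2}$$

**Lemma 7.** $p\le2c$.

*Proof.* Suppose $P$ has $\mu\ge2$ copies of $uv$. They cut the sphere into $\mu$ *lunes*. Call a lune *exposed* if it contains a triangular face of $P$ incident with one of its two boundary edges.

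Suppose two lunes are exposed, with triangles $uvx$ and $uvy$. The vertices $x$ and $y$ are interior to different lunes, so they are distinct and non-adjacent in $G$.

Restore the crossed edges and cut the sphere into its lunes. Reorder and reflect the lunes, keeping $u$ and $v$ fixed, so that the two triangles lie on the two sides of one copy of $uv$. Delete that copy and draw $xy$ in the resulting quadrilateral. Another copy of $uv$ remains. So $G+xy$ is 1-planar, a contradiction.

Thus at least $\mu-1$ lunes are not exposed, and each of them supplies two kite sides that are copies of $uv$. There are $4c$ kite sides in all. Summing over all pairs $uv$ gives $2p\le4c$. ∎

### The lower bound

If $P$ has two parallel edges, cut the sphere along them. Close each of the two discs into a sphere by identifying its two boundary edges. This operation preserves all faces, increases the total number of vertices by two, and reduces the total number of surplus parallel copies by one.

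After $p$ such operations we have $p+1$ simple plane graphs $P_i$. Let $P_i$ have $n_i\ge3$ vertices and $c_i$ kites. Then
$$\sum_i c_i=c,\qquad \sum_i(n_i-3)=n+2p-3(p+1)=n-3-p.$$
Put $\delta_i=6(n_i-3)-5c_i$. Combining these equations with (2) gives
$$17m-45n+84=11(2c-p)+\sum_i\delta_i.\tag{3}$$

Adding the diagonals of its kites to $P_i$ gives a 1-planar graph with $3n_i-6+c_i$ edges. This graph is simple, because the diagonals are distinct crossed edges of $G$ and the edges of $P_i$ are copies of uncrossed ones. By (P2), one of the following holds:

* $c_i\le n_i-3$, and then $\delta_i\ge n_i-3\ge0$;
* $c_i=n_i-2$ and the graph is optimal, and then $\delta_i=n_i-8\ge0$.

By Lemma 7, the right side of (3) is nonnegative. Hence $m\ge(45n-84)/17$.

The right side of (3) is also never equal to 1. That would require some $\delta_i=1$, and so $(n_i,c_i)=(4,1)$ or $(9,7)$. The first option gives a simple graph with four vertices and seven edges. The second gives an optimal graph on nine vertices. Neither exists.

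If $n\equiv6\pmod{17}$, the left side of (3) is congruent to 1 modulo 17, so it is at least 18. This proves both lower bounds in Theorem 2.

### Matching constructions

**Lemma 8.** Let $Q$ be an optimal subgraph, of order $s$, of a 1-planar graph $G'$. Then every component of $G'-V(Q)$ has at most two neighbours in $Q$. Also, every 1-simple 1-plane drawing of $Q$ has exactly $2s-4$ uncrossed edges.

*Proof.* Take a 1-simple 1-plane drawing of $G'$. Let $X$ be the number of crossings between edges of $Q$. Deleting one edge from each crossing pair leaves a planar graph, so $X\ge(4s-8)-(3s-6)=s-2$.

The four half-edges at each of these crossings form a simple plane bipartite graph between $V(Q)$ and the crossings. It has $s+X$ vertices and $4X\ge2(s+X)-4$ edges. So it is a quadrangulation, and $X=s-2$.

No further edge can cross this quadrangulation. Each component of $G'-V(Q)$ therefore lies in one of its faces, and that face contains only two vertices of $Q$. Taking $G'=Q$ gives the second statement. ∎

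Take optimal graphs $Q_1,\dots,Q_h$ of orders $s_1,\dots,s_h$, where $h\ge1$, each with a 1-simple 1-plane drawing. Identify one uncrossed edge from each of them into a common edge $uv$.

To every uncrossed edge $ab$, counting $uv$ once, attach an *ear*: a new clique of one or two vertices, completely joined to $a$ and $b$. One-vertex ears are the "hermits" of [6]. Call the resulting graph $G$. It is 1-planar, because each piece can be drawn in a thin lens beside the uncrossed edge to which it is attached. If $x$ ears have two vertices, then
$$n=3+\sum_i(3s_i-7)+x,\qquad m=3+\sum_i(8s_i-19)+3x.\tag{4}$$

We show that $G$ is maximal. Let $yz$ be a non-edge. The vertices $u,v$ and their ear form a clique. So we may assume that, for some $i$, the vertex $y$ lies in $Q_i-\{u,v\}$ or in the ear of an edge of $Q_i$ other than $uv$. Every component of $G-V(Q_i)$ either is such an ear or has neighbourhood $\{u,v\}$. There are three cases.

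* If both $y$ and $z$ lie in $Q_i$, then $Q_i+yz$ has too many edges to be 1-planar.
* If exactly one of them lies in $Q_i$, it becomes a third neighbour of the component containing the other.
* If neither lies in $Q_i$, then $yz$ merges two components with different pairs of neighbours.

In the last two cases $G+yz$ is not 1-planar by Lemma 8. So $G$ is maximal.

Finally, write $n=17j+3+\rho$ with $0\le\rho\le16$, and choose the parameters as follows.

| $\rho$ | orders $s_i$ | $x$ | $m-(45j+3)$, by (4) |
|---|---|---|---|
| $0,1,2,3$ | $j$ of order 8 | $\rho$ | $3\rho$ |
| $4,5$ | $j-2$ of order 8, one of order 15 | $\rho-4$ | $3\rho-1$ |
| $6,\dots,16$ | $j-1$ of order 8, one of order $8+\lfloor\rho/3\rfloor$ | $\rho\bmod3$ | $3\rho-\lfloor\rho/3\rfloor$ |

By (P2), these choices exist for all $n\ge26$. We have
$$\left\lceil\frac{45n-84}{17}\right\rceil=45j+3+3\rho-\lfloor\rho/3\rfloor .$$
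The table attains this value, except that it has one more edge when $\rho=3$, that is, when $n\equiv6\pmod{17}$. This proves Theorem 2. ∎

## 6. The lower bound in Theorem 3

Let $G$ be maximal 3-planar, with $n\ge4$ vertices and $m$ edges. Fix a crossing-minimal drawing, which is 1-simple by (P1).

Two vertices are *friends* if an uncrossed edge joins them. By Lemma 4, vertices on a common cell are friends. The crossings cut edges into *segments*. A *stub* of $v$ is a segment from $v$ to a crossing.

A crossing is *full* if each of its two edges has a stub ending there. A crossing that is not full is the middle crossing of an edge with three crossings. A stub is *paired* if it ends at a full crossing. If a stub of $v$ is paired, then a stub of a friend of $v$ ends at the same crossing, because the two stubs bound a common cell.

Let $f(v)$, $s(v)$ and $\tau(v)$ count the friends, stubs and paired stubs of $v$. Thus $\deg v=f(v)+s(v)$. Call $v$ *quiet* if neither $v$ nor any of its friends has a paired stub.

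**Lemma 9.** $2\sum_{v\text{ quiet}}s(v)\le\sum_v\tau(v)$.

*Proof.* An *arrow* is one of the two inner segments of a triply crossed edge, directed away from the middle crossing, together with a choice of one of its sides.

Start at a quiet vertex $v$ and walk along one side of one of its stubs. Keep following the boundary of that cell until you reach a full crossing. A stub or an arrow always arrives at a crossing where its own edge has a stub. If this crossing is not full, it is the middle crossing of the other edge, so the next step is an arrow. The first stub is unpaired, so the walk consists of that stub followed by one or more arrows.

Each step along a cell boundary determines the preceding step, and stubs are not arrows. Hence every walk terminates, and different walks have different last arrows.

The segment following the last arrow along the cell boundary is not a stub. Otherwise it would be a paired stub of $v$ or of a friend of $v$. At a full crossing, each of the two edges has at most one inner segment, and on at least one side of that segment the next segment is a stub. So at most two walks end at each full crossing. At least two paired stubs end there, and the inequality follows. ∎

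Give each vertex the charge
$$w(v)=3\deg v-8-\tau(v)+\begin{cases}2s(v)&\text{if $v$ is quiet,}\\0&\text{otherwise.}\end{cases}$$
By Lemma 9, $\sum_v w(v)\le6m-8n$. It suffices to show that the total charge is nonnegative.

### Small pendant pieces

Suppose that $C$ is a component of $G-b$ with $|C|\le2$. A complete graph on $K=C\cup\{b\}$ can be drawn without crossings in any angle at $b$. So $K$ is a clique and its edges are uncrossed. Also, $b$ has no friend outside $C$, since we could draw $C$ beside the edge to that friend and add a new edge. Hence $b$ is quiet.

We have $s(b)\ge1$ by connectivity. If $s(b)=1$, we could move $K$ next to the other end of its only outgoing edge and save a crossing. Thus $s(b)\ge2$.

The total charge of $K$ is at least $-5+5=0$ if $|C|=1$, and at least $-4+8=4$ if $|C|=2$. Each such $K$ is a component of the graph of uncrossed edges. We set all of them aside.

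Every remaining vertex has degree at least two. Call a remaining vertex a *hermit* if it has $f=2$ and $s=0$. The two friends of a hermit are friends of each other. No two hermits are friends, since they would form a set $C$ as above. No two hermits have the same pair of friends, since they could be drawn side by side and joined.

### Two redrawings

The following are variants of redrawings in [10].

**(R1)** *Let $s(a)=1$. Suppose that $a$ has just one friend $b$, or just two friends $b$ and $h$, where $h$ is a hermit. Then $\tau(a)=0$.*

Otherwise the stub of $a$ meets a stub of $b$ at a crossing. Erase $a$, its stub and its uncrossed edges, and also $h$ and its edges if $h$ is present. Prolong the rest of the crossed edge of $a$ alongside the stub of $b$, without crossing that stub. Redraw $a$, and $h$ if present, next to $b$. This saves a crossing, a contradiction.

**(R2)** *Let $f(a)=1$ and $s(a)=\tau(a)=2$, and let $b$ be the friend of $a$. If $f(b)\le2$, then $s(b)\ge3$.*

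The two stubs of $a$ meet two stubs of $b$ at two distinct crossings. Suppose that $s(b)=2$. Exchange the positions of $a$ and $b$, and at each of these crossings exchange the two stubs. Both crossings become touching points, which we remove.

If $b$ has a second friend, extend the edge from that friend around the old position of $b$ and then along $ab$ to the new position. Going around on a suitable side, it crosses at most one stub, and the edge of that stub has just lost a crossing. The result is a 3-plane drawing with fewer crossings, a contradiction.

### Discharging

Vertices of degree at least four have nonnegative charge. So do remaining vertices without friends, since they are quiet. By (R1), the remaining vertices of negative charge are exactly the following.

* **Type I:** $(f,s,\tau)=(1,1,0)$ and not quiet. It has charge $-2$ and takes 2 from its friend.
* **Type II:** $(f,s,\tau)=(1,2,2)$. It has charge $-1$ and takes 1 from its friend.
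* **Hermit:** it has charge $-2$ and takes 1 from each friend.

Let $b$ be a vertex that gives charge, and write $f=f(b)$ and $s=s(b)$. We show that $b$ gives at most $w(b)$. Note that $w(b)\ge3f+2s-8$.

Suppose that $p$ friends of $b$ have type I or II, and that $\eta$ are hermits. For each such hermit, its other friend is a friend of $b$ that has none of the three types. These other friends are distinct for distinct hermits. Hence $p+2\eta\le f$.

If $f\ge2$ and $a$ is a friend of type I or II, then both edges next to $ba$ around $b$ are crossed. Otherwise $a$ would have a second friend. So for $f\ge2$ we have $s\ge p$, and also $s\ge2$ if $p\ge1$.

*Case 1: $f\ge3$.* Then $b$ gives at most $2p+\eta\le2s+\lfloor f/2\rfloor\le2s+3f-8\le w(b)$.

*Case 2: $f\le2$ and $\eta\ge1$.* Then $f=2$, $\eta=1$ and $p=0$, so $b$ gives 1. As $b$ is not a hermit, $s\ge1$. If $s=1$, then (R1) gives $w(b)\ge1$. If $s\ge2$, then $w(b)\ge2$.

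*Case 3: $f\le2$, $\eta=0$, and some friend has type II.* By (R2), $s\ge3$. So $b$ gives at most $2f-1\le3f-2\le w(b)$.

*Case 4: $f\le2$, $\eta=0$, and no friend has type II.* If all friends of $b$ had type I, none would have a paired stub. Then $b$ would have none either, and its friends would be quiet, a contradiction. So $f=2$ and $p=1$. Hence $s\ge2$, and $b$ gives $2\le w(b)$.

All final charges of remaining vertices are nonnegative. Therefore $6m\ge8n$, which completes the proof of Theorem 3. ∎

## 7. What remains open

For $k=3$ the leading constant lies between $4/3$ and $3/2$. For $k\ge4$ the order of $t_k^\ell(n)-n$ lies between $\log n$ and $\sqrt n$. Neither is determined here.
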